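\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pic}{{\rm Pic}^0}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dbar}{\bar\partial}
\begin{document}

\centerline{\bf Flatly Twisted Pluricanonical Sections}
\centerline{\bf from Cup Products and Kronecker's Theorem}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigbreak\noindent{\bf Abstract.} For a projective manifold $X$, let $Z_{m,q}$ be the set of $F\in\Pic(X)$ for which $mK_X+F$ has at least $q$ independent sections. We give a short proof of Siu's theorem that $Z_{m,q}$ is a finite union of torsion translates of abelian subvarieties, and is nonsingular when $m\geq2$. The case $m=1$, due to Green, Lazarsfeld and Simpson, is proved rather than quoted. The main step is a determinant identity on a Cartesian power of $X$, which exhibits the values of a character as eigenvalues of integer matrices. No transcendence theory, Hodge modules or $L^2$ extension theorems are used.

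\bigbreak\centerline{\bf Table of Contents}
{\footnotesize\begin{itemize}
\item[]Introduction
\item[Part I.] Extension Along a Line of Flat Bundles
\begin{itemize}
\item[\S1] Extension from double point by geometric series
\item[\S2] Abelian subvariety attached to a flat bundle
\end{itemize}
\item[Part II.] Torsion Points and Pluricanonical Sections
\begin{itemize}
\item[\S1] Finite order of a character from cup products
\item[\S2] Flatly twisted canonical sections
\item[\S3] Pluricanonical sections from roots and traces
\item[\S4] Structure and nonsingularity of the loci
\end{itemize}
\item[]References
\end{itemize}}

\bigbreak\noindent{\bf Introduction.} If $F$ is a torsion line bundle on a projective manifold $X$, then a power of any section of $mK_X+F$ is a pluricanonical section. One therefore wants to move an arbitrary flat twist to a torsion one without losing sections. The structure theorem [Siu2011, (II.1)] says that this is always possible. It asserts that
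$$
Z_{m,q}=\left\{F\in\Pic(X)\ \big|\ h^0(mK_X+F)\geq q\right\}
$$
is nonsingular and is a finite union of torsion translates of abelian subvarieties. We prove this theorem from classical Hodge theory and Kronecker's theorem on roots of unity.

\medbreak Two statements of [Siu2011] need correction. First, nonsingularity fails for $m=1$; see (II.4.3). We prove it for every $m\geq2$, and for $m=1$ at the points where $h^0=q$. Second, the general extension theorem [Siu2011, (II.2.10)] announced in the abstract of that paper is false as stated; see (I.1.3). Its special case [Siu2011, (II.2.7)], for a straight line of flat bundles, is correct and is proved again in (I.1.2).

\medbreak For $m=1$ the linearity of the components is due to [Green-Lazarsfeld1991]. The existence of torsion points was proved by transcendence theory in [Simpson1993]. Later proofs use positive characteristic [Pink-Roessler2004], Hodge modules [Schnell2015, Wang2016], or $\ell$-adic Galois actions [Esnault-Kerz2020]. The case $m\geq2$ is reduced to $m=1$ by Viehweg's cyclic covers in [Chen-Hacon2004, Lai2011, Siu2011]. A short form of that reduction is in [Hacon-Popa-Schnell2018, \S10], and a recent one for pairs is in [Hu-Liu2026, Proposition 2.2]. Nonsingularity for $m\geq2$ follows from [Hacon-Popa-Schnell2018, \S11], where the components are described by the Iitaka fibration with the help of the Cao--P\u{a}un theorem.

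\medbreak The closest earlier proof of the torsion statement is Schnell's. It also uses the addition map on a Cartesian power, an idea he takes from [Kr\"amer-Weissauer2015]. It also ends with integral monodromy and Kronecker's theorem, in the manner of [Deligne1971, \S4.2]. To get from one to the other it uses mixed Hodge modules with integral structure, the Fourier--Mukai transform of holonomic ${\mathcal D}$-modules, and induction on dimension. Here that passage is the single identity (II.1.2.1), and the absolute values needed for Kronecker's theorem come from the K\"ahler identities. For $m\geq2$ we obtain nonsingularity from the torsion statement itself, by perturbing the root of one section by a small power of another. To our knowledge these steps are new.

\medbreak The other ingredients are known. Part I is the Green--Lazarsfeld linearity argument in the one bidegree we need. The operators in (II.1.1) are those of [Simpson1992], applied to jump loci in [Arapura1992]. Passing to a complementary abelian subvariety is a step in [Siu2011] and [Schnell2015]. The root construction and the use of Baire's theorem follow the reductions cited above, with the trace taking the place of eigenspaces.

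\medbreak\noindent{\it Notations.} Manifolds are connected and projective unless they arise as fibers, and $n=\dim X$. Line bundles are written additively and local systems multiplicatively. Each $G\in\Pic(X)$ has a unitary flat connection $\nabla=\partial+\dbar$. Its local system depends multiplicatively on $G$ and is compatible with pullback. Let $V_X$ be the space of conjugates of holomorphic $1$-forms on $X$. These forms are closed. For $\beta\in V_X$, let $[\beta]$ be the trivial smooth line bundle with the operator $\dbar+\beta$. The homomorphism $\beta\mapsto[\beta]$ is the universal covering of $\Pic(X)$.

\medbreak By semicontinuity $Z_{m,q}$ is a closed subvariety. In particular, if $F+[t\beta]\in Z_{m,q}$ for all small $t\in\C$, then the same holds for all $t\in\C$. Besides Hodge theory and Poincar\'e duality, we use the standard theorems of Ehresmann on proper submersions, of Hironaka on resolution, and of Poincar\'e on complete reducibility. The only arithmetic input is [Kronecker1857]: an algebraic integer whose conjugates all have absolute value $1$ is a root of unity.

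\bigbreak\noindent{\bf Part I. Extension Along a Line of Flat Bundles.}

\bigbreak\noindent{\bf \S1. Extension from double point by geometric series.}

\bigbreak\noindent(I.1.1) {\it Setup.} Fix a K\"ahler metric on $X$, a bundle $G\in\Pic(X)$, and $\beta\in V_X$. On $G$-valued forms the operators $\partial$, $\dbar$ and $\nabla$ have the same harmonic forms. A form closed under one of these operators is exact under it if and only if it is orthogonal to the harmonic forms. Let ${\mathcal G}$ be the Green operator of the $\dbar$-Laplacian, and put
$$
Tu=\dbar^*{\mathcal G}(\beta\wedge u).
$$
This is a bounded operator on the $L^2$ space of $G$-valued $(n,0)$-forms, and it preserves smoothness. We have $\dbar Tu=\beta\wedge u$ whenever $\beta\wedge u$ is $\dbar$-exact. For $s\in H^0(K_X+G)$ and small $t\in\C$, put
$$
s_t=(1+tT)^{-1}s=\sum_{k\geq0}(-t)^kT^ks.
$$
Holomorphic sections of $K_X+G+[t\beta]$ are the $G$-valued $(n,0)$-forms killed by $\dbar+t\beta$. Thus $s$ extends over the double point $t^2=0$ exactly when $\beta\wedge s$ is $\dbar$-exact.

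\bigbreak\noindent(I.1.2) {\it Proposition.}

\noindent(a) If $\beta\wedge s$ is $\dbar$-exact, then $s_t\in H^0(K_X+G+[t\beta])$ for all small $t$.

\noindent(b) If $h^0(K_X+G+[t\beta])\geq h^0(K_X+G)$ for all small real $t$, then $\beta\wedge s$ is $\dbar$-exact for every $s\in H^0(K_X+G)$.

\medbreak\noindent{\it Proof.} (a) We show by induction that $\dbar T^{k+1}s=\beta\wedge T^ks$. For $k=0$ this is the hypothesis. Let $k\geq1$. The form $T^ks$ is $\partial$-closed by type, and it is orthogonal to the harmonic forms because it lies in the image of $\dbar^*$. So $T^ks=\partial v$ for some $v$. Hence $\beta\wedge T^ks=-\partial(\beta\wedge v)$ is orthogonal to the harmonic forms. It is also $\dbar$-closed, since
$$
\dbar(\beta\wedge T^ks)=-\beta\wedge\beta\wedge T^{k-1}s=0.
$$
It is therefore $\dbar$-exact, which completes the induction. Summing gives $(\dbar+t\beta)s_t=0$ in the sense of distributions, so $s_t$ is a holomorphic section.

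\medbreak(b) Let $P$ be the projection onto $H^0(K_X+G)$. If $(\dbar+t\beta)u=0$, then
$$
u=Pu+\dbar^*{\mathcal G}\dbar u=Pu-tTu,
$$
so $u=(Pu)_t$ when $t$ is small. Every section of $K_X+G+[t\beta]$ thus has the form $s_t$. The hypothesis on dimensions forces $(\dbar+t\beta)s_t=0$ for every $s$ and all small real $t$. The coefficient of $t$ in this equation gives $\beta\wedge s=\dbar Ts$. Q.E.D.

\medbreak By Cartan's Theorem A, applied to the direct image of the family on the $t$-line, a section $s$ as in (a) also extends over the whole line. This is [Siu2011, (II.2.7)].

\bigbreak\noindent(I.1.3) {\it Failure for a Nonlinear Family.} Let $E$ be an elliptic curve and $0\neq\beta\in V_E$. Give the trivial smooth line bundle on $E\times\{|t|<1\}$ the operator $\dbar+t^4\beta$ and the constant metric. This metric is smooth on the total space and flat on every fiber, and the section $1$ is holomorphic modulo $t^4$. So the hypotheses of [Siu2011, (II.2.10)] hold. But $[t^4\beta]$ has no nonzero section for small $t\neq0$, so the section $1$ of the central fiber does not extend. Adding the canonical bundle, which is trivial here, changes nothing.

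\bigbreak\noindent{\bf \S2. Abelian subvariety attached to a flat bundle.}

\bigbreak For $G\in\Pic(X)$ define the complex vector space
$$
N_G=\left\{\beta\in V_X\ \big|\ \beta\wedge s\ \mbox{is $\dbar$-exact for all }s\in H^0(K_X+G)\right\},
$$
and let $B_G$ be its image in $\Pic(X)$.

\bigbreak\noindent(I.2.1) {\it Proposition.} The group $B_G$ is an abelian subvariety with tangent space $N_G$. It is the largest closed connected subgroup $B$ such that
$$
h^0(K_X+F)\geq h^0(K_X+G)\quad\mbox{for all }F\in G+B.\leqno{({\rm I}.2.1.1)}
$$
Moreover, $B_{G'}=B_G$ for all $G'\in G+B_G$ sufficiently close to $G$.

\medbreak\noindent{\it Proof.} For $\beta\in N_G$, (I.1.2)(a) gives $h^0(K_X+G+[t\beta])\geq h^0(K_X+G)$ for small $t$, hence for all $t$. So $B_G$ satisfies (I.2.1.1), and by semicontinuity so does its closure. Conversely, by (I.1.2)(b), any closed connected subgroup satisfying (I.2.1.1) has its Lie algebra in $N_G$. Applying this to the closure of $B_G$ proves the first two assertions.

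\medbreak For $G'\in G+B_G$ close to $G$, semicontinuity and (I.2.1.1) give $h^0(K_X+G')=h^0(K_X+G)$. Since $G'+B_G=G+B_G$, maximality gives $B_G\subset B_{G'}$. Then $G+B_{G'}=G'+B_{G'}$, and maximality gives $B_{G'}\subset B_G$. Q.E.D.

\bigbreak\noindent{\bf Part II. Torsion Points and Pluricanonical Sections.}

\bigbreak\noindent(II.1) {\it Theorem.} Let $X$ be a projective manifold, and let $m$ and $q$ be positive integers.

\smallskip\noindent(a) $Z_{m,q}$ is a finite union of translates of abelian subvarieties of $\Pic(X)$ by torsion points. In particular it contains a torsion point if it is nonempty.

\smallskip\noindent(b) If $m\geq2$, all components of $Z_{m,q}$ are translates of one abelian subvariety, which does not depend on $q$. Hence $Z_{m,q}$ is nonsingular.

\smallskip\noindent(c) $Z_{1,q}$ is nonsingular outside $Z_{1,q+1}$.

\bigbreak\noindent{\bf \S1. Finite order of a character from cup products.}

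\bigbreak\noindent(II.1.1) {\it Lemma.} Let $L$ be a rank one local system on $X$ with character $\chi$. Let $\theta$ be a holomorphic $1$-form such that $\log|\chi(\gamma)|=-\int_\gamma(\theta+\bar\theta)$ for all loops $\gamma$. Then cup product with $\theta$ is zero on $H^*(X,L)$.

\medbreak\noindent{\it Proof.} The local system $L$ consists of the flat sections of $D=\nabla+\theta+\bar\theta$, where $\nabla=\partial+\dbar$ is a unitary flat connection. Put $D'=\partial+\bar\theta$ and $D''=\dbar+\theta$. These operators anticommute and have square zero. Let $\Lambda$ be contraction with the K\"ahler form. Adding the pointwise identities $[\Lambda,\bar\theta\wedge]=i(\theta\wedge)^*$ and $[\Lambda,\theta\wedge]=-i(\bar\theta\wedge)^*$ to the K\"ahler identities for $\nabla$ gives
$$
[\Lambda,D']=i(D'')^*,\qquad[\Lambda,D'']=-i(D')^*.
$$
As in the usual case, it follows that the Laplacian of $D$ is twice that of $D''$ (see [Simpson1992, \S2]). So $D$-harmonic forms are killed by $D''$ and $(D'')^*$.

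\medbreak Let $u=\sum u^{a,b}$ be $D$-harmonic. The equation $D''u=0$ says that $\dbar u^{a,b}=-\theta\wedge u^{a-1,b+1}$, and therefore
$$
\theta\wedge u=-D''\Big(\sum a\,u^{a,b}\Big).
$$
So the $D$-closed form $\theta\wedge u$ is orthogonal to all harmonic forms, and it is $D$-exact. Q.E.D.

\bigbreak\noindent(II.1.2) {\it Proposition.} Let $f:X\to A$ be a morphism to an abelian variety. Let $L_\psi$ be the local system on $A$ of a character $\psi:\pi_1(A)\to\C^*$, and put $L=f^*L_\psi$. Suppose that
$$
f^*\alpha\cup H^*(X,L)\neq0\quad\mbox{for every nonzero }\alpha\in H^1(A,\C).\leqno{(*)}
$$
Then $\psi$ has finite order.

\medbreak\noindent{\it Proof.} We may assume that $r=2\dim A$ is positive.

\medbreak\noindent{\it Step 1. Absolute values.} The homomorphism $-\log|\psi|$ is given by the periods of $\theta+\bar\theta$ for some holomorphic $1$-form $\theta$ on $A$. By (II.1.1) and $(*)$ we have $\theta=0$, so $|\psi|=1$.

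Now let $\tau$ be any field automorphism of $\C$. Applying $\tau$ to the values of singular cochains is bijective on cohomology and respects cup products. So $(*)$ also holds for $\tau\circ\psi$. Hence $|\tau(\psi(\gamma))|=1$ for all $\gamma$ and $\tau$.

\medbreak\noindent{\it Step 2. A determinant.} For closed forms $u$ and $v$ with values in $L$ and $L^{-1}$, whose degrees add up to $2n-1$, consider the linear form
$$
\alpha\longmapsto\int_Xf^*\alpha\wedge u\wedge v
$$
on $H^1(A,\C)$. By $(*)$ and Poincar\'e duality, these linear forms have no common zero other than $0$. So we can choose $r$ pairs $(u_i,v_i)$ whose linear forms are independent.

Let $W=X^r$, with projections $p_i$, and define
$$
\sigma:W\to A,\qquad\sigma(x_1,\dots,x_r)=f(x_1)+\dots+f(x_r).
$$
Then $\sigma^*L_\psi\cong\bigotimes_ip_i^*L$. Thus $u=p_1^*u_1\wedge\dots\wedge p_r^*u_r$ is a closed form with values in $\sigma^*L_\psi$, and $v=p_1^*v_1\wedge\dots\wedge p_r^*v_r$ is a closed form with values in its inverse.

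Let $\alpha_1,\dots,\alpha_r$ be a basis of the translation invariant complex $1$-forms on $A$. Expand $\sigma^*(\alpha_1\wedge\dots\wedge\alpha_r)$ by means of $\sigma^*\alpha_j=\sum_ip_i^*f^*\alpha_j$. Each $u_i\wedge v_i$ has degree $2n-1$. So a term survives multiplication by $u\wedge v$ only if it places exactly one $\alpha_j$ on each factor of $W$. By Fubini's theorem,
$$
\int_W\sigma^*(\alpha_1\wedge\dots\wedge\alpha_r)\wedge u\wedge v
=\pm\det\Big(\int_Xf^*\alpha_j\wedge u_i\wedge v_i\Big)_{i,j}\neq0.\leqno{({\rm II}.1.2.1)}
$$

\medbreak\noindent{\it Step 3. Integrality.} Let $U\subset A$ be the nonempty Zariski open set of regular values of $\sigma$. For $y\in U$ put $W_y=\sigma^{-1}(y)$. The class of $\alpha_1\wedge\dots\wedge\alpha_r$ is a multiple of the class of the point $y$, so (II.1.2.1) gives $\int_{W_y}u\wedge v\neq0$. Hence $u$ restricts to a nonzero cohomology class on $W_y$.

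By Ehresmann's theorem $\sigma$ is a fiber bundle over $U$. The restrictions of $u$ to the fibers form a nonzero flat section of $R^k\sigma_*\C\otimes L_\psi$ over $U$, where $k=\deg u$. So for every loop $\gamma$ in $U$ based at $y$, the number $\psi(\gamma)^{-1}$ is an eigenvalue of the monodromy of $\gamma$ on $H^k(W_y,{\mathbb Z})\otimes\C$. It is therefore an algebraic integer. Since $A-U$ has real codimension at least $2$, the map $\pi_1(U)\to\pi_1(A)$ is surjective. Thus all values of $\psi$ are algebraic integers.

By Step 1 and Kronecker's theorem they are roots of unity. As $\pi_1(A)$ is finitely generated, $\psi$ has finite order. Q.E.D.

\bigbreak\noindent{\bf \S2. Flatly twisted canonical sections.}

\bigbreak\noindent(II.2.1) {\it Proposition.} For every $G\in\Pic(X)$, some positive multiple of $G$ lies in $B_G$.

\medbreak\noindent{\it Proof.} By complete reducibility there is an abelian subvariety $C$ with $B_G+C=\Pic(X)$ and $B_G\cap C$ finite. Write $G=b+c$ with $b\in B_G$ and $c\in C$. Torsion points are dense in $B_G$. By the last assertion of (I.2.1), we may move $b$ slightly and assume that it is torsion. It then suffices to show that $c$ is torsion.

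\medbreak Let $A$ be the dual of $C$. Let $f:X\to A$ be the Albanese map followed by the dual of the inclusion $C\subset\Pic(X)$. Then $f^*$ identifies $\Pic(A)$ with $C$. It identifies $V_A$ with the tangent space of $C$, which meets $N_G$ only in $0$.

\medbreak We check $(*)$ for the unitary local system $L$ of $G$. Write a nonzero class in $H^1(A,\C)$ as $\alpha=\theta+\beta$, with $\theta$ holomorphic and $\beta\in V_A$.

Suppose first that $\beta\neq0$. Then there is $s\in H^0(K_X+G)$ such that $f^*\beta\wedge s$ is not $\dbar$-exact. By type, $s$ is $\nabla$-closed and $f^*\alpha\wedge s=f^*\beta\wedge s$. This form has a nonzero harmonic part, so its class in $H^{n+1}(X,L)$ is nonzero.

If $\beta=0$, the first case applies to $\bar\alpha$. By conjugation, $\alpha$ acts nontrivially on $H^*(X,\bar L)=H^*(X,L^{-1})$. By Poincar\'e duality it acts nontrivially on $H^*(X,L)$.

\medbreak Finally, let $X'\to X$ be a finite unramified cover that trivializes the local system of $b$. Pullback to $X'$ is injective on cohomology, so $(*)$ still holds on $X'$. There $L$ becomes the pullback of the unitary local system on $A$ corresponding to $c$. By (II.1.2), $c$ is torsion. Q.E.D.

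\bigbreak\noindent{\bf \S3. Pluricanonical sections from roots and traces.}

\bigbreak\noindent(II.3.1) {\it Trace.} Let $\pi:Y\to X$ be a generically finite surjective morphism of projective manifolds, of degree $d$. Let $M$ be a Hermitian holomorphic line bundle on $X$. For a $\pi^*M$-valued $(n,0)$-form $w$ on $Y$, define $\Tr\,w$ by summing over the sheets, on the Zariski open subset of $X$ where $\pi$ is an unramified covering. The Cauchy--Schwarz inequality gives $\|\Tr\,w\|^2\leq d\,\|w\|^2$ for the $L^2$ norms. A holomorphic $n$-form with finite $L^2$ norm extends across a proper subvariety. So $\Tr$ maps $H^0(K_Y+\pi^*M)$ to $H^0(K_X+M)$, and $\Tr\,\pi^*s=d\cdot s$.

\bigbreak\noindent(II.3.2) {\it Proposition.} Let $m\geq2$, $F\in Z_{m,q}$ and $F'\in Z_{m,1}$. There are a positive integer $\ell$ and an abelian subvariety $B\subset\Pic(X)$ such that $F+B\subset Z_{m,q}$ and $B$ contains a positive multiple of $(\ell+1)F-F'$.

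\medbreak\noindent{\it Proof.} Take independent sections $s_1,\dots,s_q$ of $mK_X+F$ and a nonzero section $s'$ of $mK_X+F'$. A small negative power of the modulus of a nonzero holomorphic function is locally integrable. So we can choose $\ell$ such that $|s'|^{-2/(m\ell)}$ is locally integrable on $X$. Choose $G\in\Pic(X)$ with
$$
m\ell\,G=(\ell+1)F-F'.
$$
Each $s_i^{\ell+1}/s'$ is then a meromorphic section of $m\ell(K_X+G)$. Adjoin $m\ell$-th roots of these sections to the function field of $X$, and take a nonsingular projective model $\pi:Y\to X$ of the resulting field. Let $d$ be the degree of $\pi$. We obtain meromorphic sections $u_i$ of $\pi^*(K_X+G)$ with
$$
u_i^{m\ell}=\pi^*\left(s_i^{\ell+1}/s'\right).
$$

The quotient $\rho_i=\pi^*s_i/u_i$ is a holomorphic section of $\pi^*((m-1)K_X+F-G)$. Indeed, its $m\ell$-th power is $\pi^*(s_i^{(m-1)\ell-1}s')$, which is holomorphic because $m\geq2$.

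Using the natural map $\pi^*K_X\to K_Y$, regard $u_i$ as a meromorphic $\pi^*G$-valued $n$-form on $Y$. With the flat metrics on $F$, $F'$ and $G$,
$$
\int_Y|u_i|^2=d\int_X|s_i|^{2(\ell+1)/(m\ell)}\,|s'|^{-2/(m\ell)}<\infty.
$$
Hence $u_i\in H^0(K_Y+\pi^*G)$, and $\Tr(\rho_iu_i)=d\cdot s_i$.

\medbreak Let $B$ be the identity component of the inverse image of $B_{\pi^*G}$ under $\pi^*:\Pic(X)\to\Pic(Y)$. This inverse image has finitely many components. By (II.2.1) applied to $Y$, it contains a positive multiple of $G$. So $B$ contains a positive multiple of $G$, and hence one of $(\ell+1)F-F'$.

\medbreak Let $\beta$ be in the tangent space of $B$, so that $\pi^*\beta\in N_{\pi^*G}$. For small $t$, (I.1.2)(a) gives sections $u_{i,t}$ of $K_Y+\pi^*(G+[t\beta])$ that tend to $u_i$ in $L^2$ as $t\to0$. By (II.3.1),
$$
\Tr(\rho_iu_{i,t})\in H^0(mK_X+F+[t\beta]).
$$
As sections of the fixed smooth bundle $mK_X+F$, these tend to $d\cdot s_i$ in $L^2$. So they are independent for small $t$. Thus $F+[t\beta]\in Z_{m,q}$ for small $t$, hence for all $t$. This proves $F+B\subset Z_{m,q}$. Q.E.D.

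\bigbreak\noindent{\bf \S4. Structure and nonsingularity of the loci.}

\bigbreak We use two elementary facts. An abelian variety has only countably many abelian subvarieties, since each is determined by a sublattice. By Baire's theorem, an irreducible complex variety is not a countable union of proper closed subvarieties.

\bigbreak\noindent(II.4.1) {\it Proof of Theorem} (II.1)(a) {\it and} (c). Let $F\in Z_{m,q}$. There is an abelian subvariety $B$ that contains a positive multiple of $F$ and satisfies $F+B\subset Z_{m,q}$. For $m=1$ take $B=B_F$ and use (I.2.1) and (II.2.1). For $m\geq2$ use (II.3.2) with $F'=F$. Since $B$ is divisible, $F+B$ contains a torsion point.

So $Z_{m,q}$ is a union of torsion translates of abelian subvarieties, and there are only countably many of these. Each irreducible component of $Z_{m,q}$ lies in one of them and therefore equals it. This proves (a).

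If $h^0(K_X+F)=q$, then by (a) and (I.2.1) the only component of $Z_{1,q}$ through $F$ is $F+B_F$. This proves (c).

\bigbreak\noindent(II.4.2) {\it Proof of Theorem} (II.1)(b). We may assume that $Z_{m,1}$ is nonempty. Let $F_0+B_m$ be a component of $Z_{m,1}$ of largest dimension, where $B_m$ is an abelian subvariety.

Let $F$ be a torsion point of $Z_{m,q}$. By (II.3.2), every $F'\in F_0+B_m$ satisfies $kF'\in B$ for some positive integer $k$ and some abelian subvariety $B$ with $F+B\subset Z_{m,q}$. There are countably many pairs $(k,B)$, so one pair works for all $F'\in F_0+B_m$. Taking differences gives $B_m=kB_m\subset B$. Hence $F+B_m\subset Z_{m,q}$.

By (a), torsion points are dense in $Z_{m,q}$. So $Z_{m,q}$ is invariant under translation by $B_m$, and since $B_m$ is connected, so is each of its components. These components lie in $Z_{m,1}$ and thus have dimension at most $\dim B_m$. They are therefore translates of $B_m$, and distinct translates are disjoint. Q.E.D.

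\bigbreak\noindent(II.4.3) {\it A Singular Locus for $m=1$.} Let $X=C\times C$, where $C$ is a curve of genus $2$ with Jacobian $J$. For $F\in J$, the number $h^0(K_C+F)$ is $2$ if $F=0$ and is $1$ otherwise. By the K\"unneth formula,
$$
Z_{1,2}=(J\times\{0\})\cup(\{0\}\times J),
$$
which is singular at the origin. So the restriction in (II.1)(c) cannot be dropped.

\bigbreak\noindent{\bf References}

\medbreak\noindent[Arapura1992] Donu Arapura, Higgs line bundles, Green-Lazarsfeld sets, and maps of K\"ahler manifolds to curves. {\it Bull. Amer. Math. Soc.} {\bf 26} (1992), 310--314.

\medbreak\noindent[Chen-Hacon2004] Jungkai A. Chen and Christopher D. Hacon, On the irregularity of the image of the Iitaka fibration. {\it Comm. Algebra} {\bf 32} (2004), 203--215.

\medbreak\noindent[Deligne1971] Pierre Deligne, Th\'eorie de Hodge II. {\it Publ. Math. I.H.E.S.} {\bf 40} (1971), 5--57.

\medbreak\noindent[Esnault-Kerz2020] H\'el\`ene Esnault and Moritz Kerz, Arithmetic subspaces of moduli spaces of rank one local systems. {\it Camb. J. Math.} {\bf 8} (2020). arXiv:1902.02961.

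\medbreak\noindent[Green-Lazarsfeld1991] Mark Green and Robert Lazarsfeld, Higher obstructions to deforming cohomology groups of line bundles. {\it J. Amer. Math. Soc.} {\bf 4} (1991), 87--103.

\medbreak\noindent[Hacon-Popa-Schnell2018] Christopher Hacon, Mihnea Popa, and Christian Schnell, Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un. {\it Contemp. Math.} {\bf 712} (2018), 143--195. arXiv:1611.08768.

\medbreak\noindent[Hu-Liu2026] Zhengyu Hu and Kefeng Liu, Invariance of log pluricanonical jump loci in families of compact K\"ahler manifolds. arXiv:2612.02420.

\medbreak\noindent[Kr\"amer-Weissauer2015] Thomas Kr\"amer and Rainer Weissauer, Vanishing theorems for constructible sheaves on abelian varieties. {\it J. Algebraic Geom.} {\bf 24} (2015), 531--568.

\medbreak\noindent[Kronecker1857] Leopold Kronecker, Zwei S\"atze \"uber Gleichungen mit ganzzahligen Coefficienten. {\it J. reine angew. Math.} {\bf 53} (1857), 173--175.

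\medbreak\noindent[Lai2011] Ching-Jui Lai, Varieties fibered by good minimal models. {\it Math. Ann.} {\bf 350} (2011), 533--547.

\medbreak\noindent[Pink-Roessler2004] Richard Pink and Damian Roessler, A conjecture of Beauville and Catanese revisited. {\it Math. Ann.} {\bf 330} (2004), 293--308.

\medbreak\noindent[Schnell2015] Christian Schnell, Torsion points on cohomology support loci: from D-modules to Simpson's theorem. {\it Recent Advances in Algebraic Geometry}, Cambridge Univ. Press, 2015. arXiv:1207.0901.

\medbreak\noindent[Simpson1992] Carlos Simpson, Higgs bundles and local systems. {\it Publ. Math. I.H.E.S.} {\bf 75} (1992), 5--95.

\medbreak\noindent[Simpson1993] Carlos Simpson, Subspaces of moduli spaces of rank one local systems. {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 26} (1993), 361--401.

\medbreak\noindent[Siu2011] Yum-Tong Siu, Section extension from hyperbolic geometry of punctured disk and holomorphic family of flat bundles. {\it Sci. China Math.} {\bf 54} (2011), 1767--1802. (Statement numbers refer to the arXiv version of April 2011.)

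\medbreak\noindent[Wang2016] Botong Wang, Torsion points on the cohomology jump loci of compact K\"ahler manifolds. {\it Math. Res. Lett.} {\bf 23} (2016), 545--563.

\end{document}
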